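\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[round,authoryear]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}_2}
\newcommand{\Ptwo}{\mathcal{P}_2(\mathbb{R}^d)}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dif}{\mathop{}\!\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\nF}[1]{\lVert #1\rVert_F}
\newcommand{\nL}[1]{\lVert #1\rVert_{L^2}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\tU}{\widetilde{U}}

\title{A Short Proof of Uniform in Time Convergence for\\
Gaussian--Stein Variational Gradient Descent}
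\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu, Ghosal, Balasubramanian and Pillai showed that Stein Variational Gradient
Descent (SVGD) with a bilinear kernel, a Gaussian target and Gaussian initial
particles approaches its mean-field limit uniformly in time, at the Wasserstein
rate of an i.i.d.\ sample. We give a short proof of this theorem for arbitrary
target and initial means and covariances. The first two moments form one matrix
that solves a quadratic ODE. Two solutions of this ODE obey a single
differential inequality on the whole half-line, and entropy dissipation controls
its error term. Transporting a coupling then shows that the flow enlarges the
initial Wasserstein error by at most a constant factor. This estimate is
deterministic and holds for every configuration of particles, so the theorem
reduces to its classical case $t=0$.
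\end{abstract}

\section{Introduction}

Particle methods for sampling approximate a density $\rho^*\propto e^{-V}$ on
$\R^d$ by the empirical measure $\zeta_N^{(t)}$ of $N$ moving points. In Stein
Variational Gradient Descent (SVGD, \citealp{lw16}) the points move
deterministically and interact through a kernel. As $N\to\infty$ their empirical
measure follows the solution $\rho_t$ of a nonlinear PDE \citep{liu17,lln19}.
For this PDE to describe long runs of the algorithm, the error between
$\zeta_N^{(t)}$ and $\rho_t$ has to stay small as $t$ grows.

For general kernels the stability bounds of \citet{lln19} deteriorate double
exponentially in $t$, and \citet{cs23} reach times polynomial in $N$ for initial
data near equilibrium. The first bound that is uniform in time is Theorem~3.7 of
\citet{lgbp23}. It concerns the kernel $K_1(x,y)=x^\top y+1$, a target
$\mathcal N(b,Q)$ and particles drawn i.i.d.\ from $\mathcal N(\mu_0,\Sigma_0)$,
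and it states that\footnote{The bound is printed there with $\log\log N$ for all
$N\ge2$. This is negative at $N=2$, so we write $N\vee3$.}
\begin{equation}\label{eq:rate}
\sup_{t\in[0,\infty]}\E\bigl[\W^2(\zeta_N^{(t)},\rho_t)\bigr]
\le C_{Q,b,\Sigma_0,\mu_0}\,r_d(N),\qquad
r_d(N):=\begin{cases}
N^{-1}\log\log(N\vee3)&\text{if }d=1,\\
N^{-1}(\log N)^2&\text{if }d=2,\\
N^{-2/d}&\text{if }d\ge3.
\end{cases}
\end{equation}
The original proof, in Appendix~I of that paper, has six steps and builds on a
separate analysis of the mean-field flow.

The closest later work is that of \citet{bbk26}. For the standard Gaussian target
they bound the expected supremum over time of the squared error in the first two
moments by $C/N$, under moment and nondegeneracy assumptions on the initial law
(their Proposition~5.8). For Gaussian initialization they then recover
\eqref{eq:rate}, with the supremum inside the expectation. Both routes thus
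establish a probabilistic estimate on the evolving sample moments, and afterwards
convert it into a Wasserstein bound for Gaussian samples.

We show that neither the probabilistic estimate nor a conversion specific to
Gaussian samples is needed. The contributions are the following.
\begin{itemize}[leftmargin=0.2in]
\item \textbf{\textit{One inequality for the moments}:} Any two nondegenerate
moment trajectories approach each other exponentially fast, in proportion to
their initial distance (Theorem~\ref{thm:moments}). The proof does not single
out a neighborhood of equilibrium or split the time axis. Convergence to
equilibrium is a special case of the result and is not needed beforehand.
\item \textbf{\textit{Deterministic stability}:} For every initial measure
$\nu_0$ with a finite second moment we have
$\sup_t\W(\nu_t,\rho_t)\le L\,\W(\nu_0,\rho_0)$, where $L$ does not depend on
$\nu_0$ (Theorem~\ref{thm:stable}). Here $\rho_0$ need not be Gaussian.
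\item \textbf{\textit{Finite-particle results}:} The bound \eqref{eq:rate}
follows by taking $\nu_0=\zeta_N^{(0)}$, squaring and averaging
(Theorem~\ref{thm:main}).
\end{itemize}
Table~\ref{tab} compares the argument with the original one. All the estimates on
the flow that it requires are in Appendix~\ref{app:mf}, and no result of
\citet{lgbp23} or \citet{bbk26} is used. As in the original proof, we quote the
matching rate of an i.i.d.\ Gaussian sample. That rate is the case $t=0$ of
\eqref{eq:rate} and does not involve SVGD.

\begin{table}[t]
\centering\small
\caption{The steps of the original proof and their replacements.}\label{tab}
\begin{tabular}{p{0.22\textwidth}p{0.40\textwidth}p{0.28\textwidth}}
\toprule
Task & \citet[Appendix I]{lgbp23} & This paper\\
\midrule
Comparing two moment trajectories & Steps III, IV: a relative energy near
equilibrium, an entry time, and a second estimate before that time &
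Inequality \eqref{eq:key}, for all $t\ge0$\\
\addlinespace
Decay to equilibrium & Step II: an inequality between the entropy and its
dissipation & The same inequality \eqref{eq:key}\\
\addlinespace
From moments to $\W$ & Steps I, V, VI: rotation invariance, two auxiliary
samples, perturbation of matrix square roots & One coupling, carried by the
flow\\
\addlinespace
Random sample moments & Step V: central limit and continuous mapping theorems &
Not needed\\
\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries}\label{sec:prelim}

Fix $b\in\R^d$ and a positive definite matrix $Q$. The target is
$\rho^*=\mathcal N(b,Q)$, so $V(x)=\frac12(x-b)^\top Q^{-1}(x-b)$. Let $\Ptwo$
be the set of probability measures with a finite second moment, and $\W$ the
quadratic Wasserstein distance. We write $\lVert\cdot\rVert$ for the Euclidean
and spectral norms, $\nF{\cdot}$ for the Frobenius norm, and
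$\nL{U}=(\E\lVert U\rVert^2)^{1/2}$ for a random vector $U$.

\paragraph*{SVGD with the Bilinear Kernel.}
The velocity field of $\nu\in\Ptwo$ is the affine map
\[
v_\nu(x):=\int\bigl(\nabla_yK_1(x,y)-K_1(x,y)\nabla V(y)\bigr)\dif\nu(y)
=x-\int K_1(x,y)\nabla V(y)\dif\nu(y).
\]
The mean-field equation and the particle system are
\begin{gather}
\partial_t\nu_t+\nabla\cdot(\nu_tv_{\nu_t})=0,\label{eq:pde}\\
\dot x_i^{(t)}=v_{\zeta_N^{(t)}}\bigl(x_i^{(t)}\bigr),\qquad
\zeta_N^{(t)}:=\frac1N\sum_{j=1}^N\delta_{x_j^{(t)}}.\label{eq:particles}
\end{gather}
A \emph{solution} is a weakly continuous curve of probability measures that
satisfies \eqref{eq:pde} in the sense of distributions and whose second moments
are locally bounded in time. The empirical measure in \eqref{eq:particles} is a
solution by the chain rule.

\paragraph*{Homogeneous Coordinates.}
We standardize the target and append a constant coordinate. Put
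\[
u(x):=\begin{bmatrix}Q^{-1/2}(x-b)\\1\end{bmatrix},\qquad
T:=\begin{bmatrix}Q^{1/2}&b\\0&1\end{bmatrix},\qquad
G:=T^\top T\succ0,\qquad
P:=\begin{bmatrix}Q^{-1}&0\\0&0\end{bmatrix}.
\]
The \emph{moment matrix} of $\nu$ is $M(\nu):=\int uu^\top\dif\nu$. It equals $I$
exactly when $\nu$ has mean $b$ and covariance $Q$. It is positive definite
exactly when the covariance of $\nu$ is nonsingular. Since $Tu(x)=(x^\top,1)^\top$,
we have
\[
K_1(x,y)=u(y)^\top Gu(x),\qquad
PGu(x)=\begin{bmatrix}Q^{-1/2}x\\0\end{bmatrix},\qquad
Pu(y)=\begin{bmatrix}Q^{-1/2}\nabla V(y)\\0\end{bmatrix},
\]
and therefore
\begin{equation}\label{eq:velocity}
\begin{bmatrix}Q^{-1/2}v_\nu(x)\\0\end{bmatrix}=-P\bigl(M(\nu)-I\bigr)G\,u(x).
\end{equation}
The method of characteristics turns this identity into the two equations that we
work with.

\begin{lemma}[Characteristics]\label{lem:char}
Each $\nu_0\in\Ptwo$ starts a unique solution $(\nu_t)_{t\ge0}$, and
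\eqref{eq:particles} has a unique global solution for all initial positions. Let
$X_0\sim\nu_0$ and $\dot X_t=v_{\nu_t}(X_t)$. Then $X_t\sim\nu_t$, and
$U_t:=u(X_t)$, $M_t:=M(\nu_t)=\E[U_tU_t^\top]$ and $D_t:=M_t-I$ satisfy
\begin{equation}\label{eq:ode}
\dot U_t=-PD_tG\,U_t,\qquad \dot M_t=-PD_tGM_t-M_tGD_tP.
\end{equation}
\end{lemma}

\paragraph*{Entropy and Dissipation.}
For a positive definite matrix $M$ of size $d+1$ let
\[
H(M):=\tfrac12\bigl(\tr M-\log\det M-d-1\bigr)\ge0.
\]
Thus $H(M(\nu))$ is the KL divergence, relative to $\rho^*$, of the Gaussian with
the mean and covariance of $\nu$.

Every moment matrix has last diagonal entry $1$. Hence $D_t$, and any difference
of two moment matrices, lies in the space $\mathcal S$ of symmetric matrices
whose last diagonal entry is $0$. On $\mathcal S$ consider the quadratic form
\[
q(S):=\tr(SPSG)=\nF{P^{1/2}ST^\top}^2 .
\]
If $q(S)=0$, then the first $d$ rows of $S$ vanish because $T$ is invertible. By
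symmetry so do the first $d$ columns, and thus $S=0$. We may therefore define two
positive constants that depend only on $Q$ and $b$:
\[
\gamma:=\min\{q(S):S\in\mathcal S,\ \nF{S}=1\},\qquad
\kappa:=\lVert P\rVert\,\lVert G\rVert .
\]

\section{Stability of Gaussian--SVGD for Gaussian Targets}

\subsection{Mean-Field Analysis}\label{sec:mf}

The part of the moment equation that is linear in $D_t$ contracts at rate
$2\gamma$. The quadratic part perturbs this rate by $\mathcal O(\nF{D_t})$, and
the decay of $H$ makes $\nF{D_t}$ square integrable in time. This gives the first
result.

\begin{theorem}[Contraction of moments]\label{thm:moments}
Let $M_t$ and $\tM_t$ be the moment matrices of two solutions with
$M_0,\tM_0\succ0$. Then for all $t\ge0$,
\[
\nF{M_t-\tM_t}\le
\exp\Bigl(-\gamma t+\frac{2\kappa^2}{\gamma^2}\bigl(H(M_0)+H(\tM_0)\bigr)\Bigr)
\nF{M_0-\tM_0}.
\]
\end{theorem}

By \eqref{eq:velocity} the target is a stationary solution, with moment matrix
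$I$. In particular,
\begin{equation}\label{eq:decay}
\nF{D_t}\le e^{2\kappa^2H(M_0)/\gamma^2}\,e^{-\gamma t}\,\nF{D_0}
\qquad\text{whenever }M_0\succ0 .
\end{equation}
So the coefficient of the linear equation for $U_t$ is integrable in time, and so
is its change under a perturbation of the initial law. Stability of the measures
themselves follows.

\begin{theorem}[Uniform in time stability]\label{thm:stable}
Let $(\rho_t)$ be a solution such that $\rho_0$ has mean $\mu_0$ and nonsingular
covariance $\Sigma_0$. There is a constant $L$, depending only on
$Q,b,\Sigma_0,\mu_0$, such that every solution $(\nu_t)$ satisfies
\begin{equation}\label{eq:stable}
\sup_{t\ge0}\W(\nu_t,\rho_t)\le L\,\W(\nu_0,\rho_0).
\end{equation}
Moreover, $\rho_t$ converges in $\W$ to a measure $\rho_\infty$ with mean $b$ and
covariance $Q$.
\end{theorem}

The measure $\nu_0$ may be degenerate or far from $\rho_0$. The assumption on
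$\Sigma_0$ cannot be dropped: for $b=0$ the point mass at the origin is
stationary, while the solution started from $\mathcal N(0,\epsilon I)$ tends to
$\rho^*$ for every $\epsilon>0$.

\subsection{Finite-Particle Systems}\label{sec:fp}

Since $L$ does not depend on $\nu_0$, we can apply \eqref{eq:stable} to every
realization of the initial sample. The result contains Theorem~3.7 of
\citet{lgbp23}.

\begin{theorem}[Uniform in time convergence]\label{thm:main}
Let $\rho_0=\mathcal N(\mu_0,\Sigma_0)$ with $\Sigma_0\succ0$, and start
\eqref{eq:particles} from $N\ge2$ independent samples of $\rho_0$. Then $\rho_t$
is Gaussian, $\rho_\infty=\rho^*$, the $\W$-limit $\zeta_N^{(\infty)}$ of
$\zeta_N^{(t)}$ exists almost surely, and
\[
\E\Bigl[\,\sup_{t\in[0,\infty]}\W^2\bigl(\zeta_N^{(t)},\rho_t\bigr)\Bigr]
\le C_{Q,b,\Sigma_0,\mu_0}\,r_d(N).
\]
\end{theorem}

The original theorem is stated for all $N\ge2$, but it also assumes a nonsingular
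initial sample covariance, which requires $N>d$. The estimate \eqref{eq:stable}
needs no such restriction. For $N\le d$ the only additional point is that
$\zeta_N^{(\infty)}$ exists, and we check this in Appendix~\ref{app:few}.

Two other results of \citet{lgbp23} follow quickly. The first is the convergence
rate in their Theorem~3.1, which is $\mathcal O(e^{-2(\gamma_0-\epsilon)t})$ for
every $\epsilon>0$, with $\gamma_0$ the least eigenvalue of
\[
\Lambda:=\begin{bmatrix}
I_{d^2}&\frac1{\sqrt2}\,b\otimes Q^{-1/2}\\
\frac1{\sqrt2}\,b^\top\otimes Q^{-1/2}&\frac12(1+b^\top b)Q^{-1}
\end{bmatrix}.
\]

\begin{corollary}[Convergence to the target]\label{cor:rate}
We have $\gamma\ge\gamma_0$. The mean and covariance of any solution with
nonsingular initial covariance converge to $b$ and $Q$ at the rate
$\mathcal O(e^{-2\gamma t})$. In the setting of Theorem~\ref{thm:main},
\[
\E\bigl[\W^2(\zeta_N^{(t)},\rho^*)\bigr]
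\le C_{Q,b,\Sigma_0,\mu_0}\bigl(r_d(N)+e^{-4\gamma t}\bigr).
\]
\end{corollary}

The second is their Theorem~C.4, on the kernel $K_2(x,y)=(x-m)^\top(y-m)+1$,
where $m$ is the mean of the current measure.

\begin{corollary}[Affine-invariant kernel]\label{cor:k2}
Theorems~\ref{thm:stable} and~\ref{thm:main} also hold with $K_2$ in place of
$K_1$.
\end{corollary}

\section{Discussion}

\paragraph*{Origins of the Ingredients.}
\citet{lw18} observed that the bilinear kernel matches the first two moments of a
Gaussian target. The closed moment equations, the affine form of the flow and the
Lyapunov function $H$ appear in \citet{lgbp23}, and we have rederived them in
other coordinates. The dissipation of $H$ is the Gaussian case of the entropy
identity of \citet{liu17}. Differentiating $\int V\dif\nu_t$, which is
$(\tr M_t-1)/2$ here, to get a moment bound follows \citet{lln19}. Encoding a
mean and a covariance in one positive definite matrix is a standard device; see
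\citet{co90}. Carrying an optimal coupling along the characteristics is the
method of \citet{dob79}. Controlling the difference of two solutions of a
quadratic equation by Gr\"onwall's inequality, with the dissipation as the
integrable coefficient, is familiar from the two-dimensional Navier--Stokes
equations \citep{lp59}. What we add is the observation that the form
\eqref{eq:ode} makes this last argument available for SVGD, and that it leads to
the estimate \eqref{eq:stable} with no condition on $\nu_0$.

\paragraph*{The Earlier Proofs.}
The constants in the original proof depend on the random initial moments. Its
Step~V passes from convergence in probability to a bound in expectation, which
calls for a uniform integrability argument that is not given there. This issue
does not arise with the deterministic constant $L$.

Placing the supremum inside the expectation is due to \citet{bbk26}, for the
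standard Gaussian target. That is the case $G=I$ in our notation, and their
conjugacy principle reaches other targets by transforming the kernel together
with the target. Here the kernel stays $K_1$ for all $b$ and $Q$. Our comparison
with their paper rests on its authors' summary of their results and method, and
not on a line-by-line comparison with its Section~5.

\paragraph*{Other Related Works.}
Uniform in time propagation of chaos has also been proved for SVGD with Langevin
noise \citep{bk26} and for a target-adapted kernel on compact manifolds
\citep{td26}. Those dynamics are outside the scope of our argument, which relies
on the closed quadratic equation \eqref{eq:ode}. The same is true of the
non-Gaussian targets in Section~4 of \citet{lgbp23}.

\section{Conclusion}

For a Gaussian target and a bilinear kernel, uniform in time convergence of SVGD
to its mean-field limit follows from an entropy identity and two applications of
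Gr\"onwall's inequality. Gaussianity and independence of the initial particles
enter the bound only through the error at time zero. By \eqref{eq:stable}, any
other way of placing the particles, random or not, keeps its initial accuracy for
all time up to the factor $L$.

\appendix

\section{Proofs for Section~\ref{sec:prelim}}

\begin{proof}[Proof of Lemma~\ref{lem:char}]
Let $(\nu_t)$ be a solution. The field $v_{\nu_t}$ is affine, with coefficients
that are measurable and locally bounded in $t$, and
$\int\lVert v_{\nu_t}\rVert\dif\nu_t$ is locally bounded. Under these conditions
a weakly continuous solution of the continuity equation is the image of its
initial value under the flow of the field
\citep[Proposition~8.1.8]{ags08}. Hence $X_t\sim\nu_t$. The first equation in
\eqref{eq:ode} is \eqref{eq:velocity}, and the second follows by differentiating
$\E[U_tU_t^\top]$. The second equation is a polynomial ODE for $M_t$. So $\nu_0$
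determines $M_t$, and with it the field and $\nu_t$.

For existence, solve that ODE in the symmetric matrices from $M(\nu_0)$, on its
maximal interval. Then solve the linear equation for $U_t$ from $u(X_0)$. The
last row of $P$ is zero, so $U_t=u(X_t)$ for some $X_t$. Both $\E[U_tU_t^\top]$
and $M_t$ solve the linear equation $\dot Y=-PD_tGY-YGD_tP$ from $M_0$, so they
agree. By \eqref{eq:velocity} the law of $X_t$ is then a solution. We have
$M_t\succeq0$, and Lemma~\ref{lem:energy}(i) below, whose proof is valid on any
interval of existence, bounds $\tr M_t$. Hence the solution is global. Taking
$X_0=x_J^{(0)}$ with $J$ uniform on $\{1,\dots,N\}$ gives a global solution of
\eqref{eq:particles}, which is unique because that system is polynomial.
\end{proof}

\section{Proofs for Section~\ref{sec:mf}}\label{app:mf}

\begin{lemma}[Energy bounds]\label{lem:energy}
There is a constant $R=R(Q,b)>0$ such that every solution satisfies:
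\begin{enumerate}[noitemsep,label=(\roman*)]
\item $\nL{U_t}\le\max\{\nL{U_0},R\}$ for all $t$;
\item $\int_0^\infty\nF{D_t}^2\dif t\le H(M_0)/\gamma$, provided $M_0\succ0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the trace of the second equation in \eqref{eq:ode} and use $M_t=I+D_t$:
\begin{equation}\label{eq:trace}
\ddt\tr M_t=-2\tr(PD_tG)-2q(D_t).
\end{equation}
The right side is at most $2\nF{D_t}(\nF{PG}-\gamma\nF{D_t})$. Since
$\tr M_t\le d+1+\sqrt d\,\nF{D_t}$, it is negative whenever
$\tr M_t>R^2:=d+1+\sqrt d\,\nF{PG}/\gamma$. As $\tr M_t=\nL{U_t}^2$, this
proves (i).

Let $\Phi_t$ be the fundamental matrix of the linear equation for $U_t$. If
$M_0\succ0$, then $M_t=\Phi_tM_0\Phi_t^\top\succ0$, and Liouville's formula gives
$\ddt\log\det M_t=-2\tr(PD_tG)$. Subtracting this from \eqref{eq:trace} leaves
\[
\ddt H(M_t)=-q(D_t)\le-\gamma\nF{D_t}^2 .
\]
Integrating and using $H\ge0$ proves (ii).
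\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
Let $\tD=\tM-I$ and $\Delta=M-\tM=D-\tD\in\mathcal S$, omitting the index $t$.
Then $DGM-\tD G\tM=\Delta G+\Delta GD+\tD G\Delta$, so \eqref{eq:ode} gives
\begin{equation}\label{eq:key}
\begin{aligned}
\frac12\ddt\nF{\Delta}^2
&=-2q(\Delta)-2\tr\bigl(\Delta P(\Delta GD+\tD G\Delta)\bigr)\\
&\le\bigl(-2\gamma+2\kappa\nF{D}+2\kappa\nF{\tD}\bigr)\nF{\Delta}^2 .
\end{aligned}
\end{equation}
Because $2\kappa s\le\gamma/2+2\kappa^2s^2/\gamma$ for all $s$, the last bracket
is at most $-\gamma+\frac{2\kappa^2}{\gamma}(\nF{D}^2+\nF{\tD}^2)$. Gr\"onwall's
inequality and Lemma~\ref{lem:energy}(ii) finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Start the characteristics of $(\nu_t)$ and $(\rho_t)$ from an optimal coupling of
$\nu_0$ and $\rho_0$. Quantities that belong to $(\rho_t)$ carry a tilde, and $C$
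denotes constants that depend only on $Q$, $b$ and $\tM_0$, that is, on
$Q,b,\Sigma_0,\mu_0$. Put $f(t):=\nL{U_t-\tU_t}$ and $\delta:=f(0)$. Then
\[
\W(\nu_t,\rho_t)\le\lVert Q^{1/2}\rVert\,f(t),\qquad
\delta\le\lVert Q^{-1/2}\rVert\,\W(\nu_0,\rho_0),
\]
so it suffices to show $f(t)\le C\delta$.

Let $a:=\max\{\nL{\tU_0},R\}$. Lemma~\ref{lem:energy}(i) gives $\nL{\tU_t}\le a$
and $\nL{U_t}\le a+\delta$. By Cauchy--Schwarz,
\[
\nF{M_0-\tM_0}
=\nF{\E[(U_0-\tU_0)U_0^\top+\tU_0(U_0-\tU_0)^\top]}\le(2a+\delta)\,\delta .
\]
Since $\tM_0\succ0$ and $H$ is continuous, there is $\delta_0\in(0,1]$, depending
only on $a$ and $\tM_0$, such that $\delta\le\delta_0$ implies $M_0\succ0$ and
$H(M_0)\le H(\tM_0)+1$.

If $\delta>\delta_0$, then $f(t)\le2a+\delta\le(1+2a/\delta_0)\,\delta$.

If $\delta\le\delta_0$, then Theorem~\ref{thm:moments} gives
$\nF{M_t-\tM_t}\le Ce^{-\gamma t}\delta$, and \eqref{eq:decay} gives
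$\nF{\tD_t}\le Ce^{-\gamma t}$. By \eqref{eq:ode},
\[
\ddt(U_t-\tU_t)=-P\tD_tG\,(U_t-\tU_t)-P(M_t-\tM_t)G\,U_t .
\]
As $\nL{U_t}\le a+1$, it follows that
$f(t)\le\delta+C\int_0^te^{-\gamma s}(f(s)+\delta)\dif s$. Gr\"onwall's
inequality for $f+\delta$ yields $f(t)\le2e^{C/\gamma}\delta$. This proves
\eqref{eq:stable}.

Finally, $\nL{\ddt\tU_t}\le\kappa a\nF{\tD_t}$ is integrable on $[0,\infty)$ by
\eqref{eq:decay}. So $\tU_t$ converges in $L^2$, and $\rho_t$ converges in $\W$
to a measure whose moment matrix is $\lim_t\tM_t=I$.
\end{proof}

\section{Proofs for Section~\ref{sec:fp}}

The following bound is due to \citet{bl19} for $d=1$, to \citet{led19} for $d=2$,
and to \citet[Theorem~1]{lz21} for $d\ge3$. The introduction of the last paper
states all three cases.

\begin{lemma}[Gaussian matching]\label{lem:match}
There is a constant $c_d$ such that, for every $N\ge2$, the empirical measure
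$\xi_N$ of $N$ independent samples from $\mathcal N(0,I_d)$ satisfies
$\E[\W^2(\xi_N,\mathcal N(0,I_d))]\le c_d\,r_d(N)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply \eqref{eq:stable} with $\nu_t=\zeta_N^{(t)}$. Then apply
Lemma~\ref{lem:match} through the map $x\mapsto\mu_0+\Sigma_0^{1/2}x$:
\[
\E\Bigl[\,\sup_{t\ge0}\W^2(\zeta_N^{(t)},\rho_t)\Bigr]
\le L^2\,\E\bigl[\W^2(\zeta_N^{(0)},\rho_0)\bigr]
\le L^2\lVert\Sigma_0\rVert\,c_d\,r_d(N).
\]
Including $t=\infty$ leaves the supremum unchanged once both limits exist. The
measure $\rho_t$ is an affine image of $\rho_0$, hence Gaussian, and so
Theorem~\ref{thm:stable} gives $\rho_\infty=\rho^*$. If $N>d$, the covariance of
$\zeta_N^{(0)}$ is almost surely nonsingular, and the last assertion of
Theorem~\ref{thm:stable}, applied to $\zeta_N^{(t)}$, provides
$\zeta_N^{(\infty)}$. If $N\le d$, the initial points are almost surely affinely
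independent, and Lemma~\ref{lem:few} provides it.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
By \eqref{eq:decay}, $\int_0^\infty\nF{D_t}\dif t<\infty$. Integrating
\eqref{eq:key} once more, with $\tM=I$, gives
$\nF{D_t}=\mathcal O(e^{-2\gamma t})$, which is the claim on the mean and
covariance. The last paragraph of the proof of Theorem~\ref{thm:stable} then
gives $\W(\rho_t,\rho_\infty)\le Ce^{-2\gamma t}$. Theorem~\ref{thm:main} and the
triangle inequality yield the bound for the particles.

To compare $\gamma$ with $\gamma_0$, write
$S=\bigl[\begin{smallmatrix}A&\eta\\ \eta^\top&0\end{smallmatrix}\bigr]\in\mathcal S$,
$B:=Q^{-1/2}AQ^{1/2}$ and $w:=(\operatorname{vec}B,\sqrt2\,\eta)$. Since
$\nF{B}^2\ge\tr(B^2)=\nF{A}^2$, we have $\lVert w\rVert\ge\nF{S}$. The identity
\[
w^\top\Lambda w=\nF{B+Q^{-1/2}\eta b^\top}^2+\lVert Q^{-1/2}\eta\rVert^2
\]
holds for every matrix $B$, so $\gamma_0\ge0$. For our $B$ its right side is
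$\nF{P^{1/2}ST^\top}^2=q(S)$. Hence $q(S)\ge\gamma_0\nF{S}^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:k2}]
With the kernel $K_2$, a measure with mean $m$ and covariance $\Sigma$ has the
velocity field $(I-Q^{-1}\Sigma)(x-m)-Q^{-1}(m-b)$. Its mean therefore solves
$\dot m=-Q^{-1}(m-b)$. This flow tends to $b$ and does not increase distances.
The centered measure moves with the velocity $(I-Q^{-1}\Sigma)x$, which is its
$K_1$ velocity for the target $\mathcal N(0,Q)$. The value of $\W^2$ between two
measures is the squared distance between their means plus the value of $\W^2$
between the centered measures. Both theorems thus carry over.
\end{proof}

\section{The Limit in Time for at Most \texorpdfstring{$d$}{d} Particles}
\label{app:few}

This appendix only serves to define $\zeta_N^{(\infty)}$ when the sample
covariance is singular, a case that the hypothesis of the original theorem
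excludes. We use the gradient inequality of \citet{loj63}: if $F$ is real
analytic near a point $z$, then there are $\theta\in(0,1)$ and $C$ such that
$|F-F(z)|^\theta\le C\lVert\nabla F\rVert$ near $z$. Deducing convergence from it
is a standard argument; see \citet{ama05}.

\begin{lemma}\label{lem:few}
If $x_1^{(0)},\dots,x_N^{(0)}$ are affinely independent, then each $x_i^{(t)}$
converges as $t\to\infty$.
\end{lemma}

\begin{proof}
Let $Z\in\R^{d\times N}$ have columns $x_i$, and let
$\Gamma(Z):=Z^\top Z+\mathbf 1\mathbf 1^\top$ be the kernel matrix. Affine
independence means $\Gamma(Z)\succ0$. On this open set the function
\[
F(Z):=\frac1N\sum_{i=1}^NV(x_i)-\frac12\log\det\Gamma(Z)
\]
is real analytic. Its sublevel sets are compact, because $V$ is nonnegative and
grows quadratically while $\det\Gamma$ is a polynomial. Since
$\nabla F=\frac1NQ^{-1}(Z-b\mathbf 1^\top)-Z\Gamma^{-1}$, the system
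\eqref{eq:particles} reads $\dot Z=-\nabla F(Z)\,\Gamma(Z)$. Hence $F(Z_t)$
decreases to a limit $F_\infty$, and $Z_t$ stays in a compact set on which
$\Gamma$ and $\Gamma^{-1}$ are bounded. For some $c,c'>0$ we therefore have
\[
-\ddt F(Z_t)\ge c\,\nF{\nabla F(Z_t)}^2
\ge c'\,\nF{\nabla F(Z_t)}\,\nF{\dot Z_t}.
\]
If $F(Z_t)$ reaches $F_\infty$, then $Z_t$ is constant from that time on.
Otherwise, cover the compact set of limit points of $Z_t$, on which $F=F_\infty$,
by finitely many neighborhoods in which the gradient inequality holds. With
$\theta$ the largest of their exponents,
$(F(Z_t)-F_\infty)^\theta\le C\nF{\nabla F(Z_t)}$ for all large $t$. For such $t$
we get $\nF{\dot Z_t}\le-C'\ddt(F(Z_t)-F_\infty)^{1-\theta}$. So the trajectory
has finite length and converges.
\end{proof}

\end{document}
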